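# Exact triality in the orthosymplectic zoo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute exact Coulomb branch Hilbert series for the magnetic quivers of 5d SO(8) gauge theories with at most two hypermultiplets in each eight-dimensional representation. Akhond et al. tested triality for these quivers with unrefined, often truncated, series. We prove all of their SO(8) Coulomb branch identities to all orders and with all flavour fugacities, together with the five highest weight generating functions they proposed. For the four remaining cones we give exact formulae with manifest flavour symmetry. We show that the quivers with a bad USp(6) node have the same series as a new quiver without bad nodes. We also construct quivers for the three missing matter contents. The largest, SO(8)+2**S**+2**C**+2**V**, has a triality symmetry that is invisible in its quiver, and we prove it for the Hilbert series.

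## 1 Introduction

Many five-dimensional superconformal field theories (SCFTs) arise as infinite coupling limits of gauge theories [2]. In this limit instanton operators enter the chiral ring, and the Higgs branch is no longer the classical hyperkähler quotient [3]. Each of its cones can instead be described as the Coulomb branch of a 3d $\mathcal N=4$ magnetic quiver [4] and studied with the monopole formula [5]. For orthogonal gauge groups with spinors, the quivers are read from brane webs with an O5-plane [6–8].

Akhond, Carta, Dwivedi, Hayashi, Kim and Yagi [1] did this for six triality classes of SO(8)$+s\mathbf S+c\mathbf C+v\mathbf V$. Theories related by triality have different webs and different quivers. As evidence of their equivalence, [1] matched unrefined Hilbert series, for the larger quivers only to finite order. Many of the quivers contain a USp$(2N)$ node with $2N$ flavours, which is bad in the sense of [9]. The "B2G" prescription of [1] replaces such a node by the SCFT at one of its two most singular points [10].

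Akhond, Bennett and Hanany [11] have since obtained quivers for Spin$(N)$ with spinors for $N\le7$. For Spin(8) they give unrefined finite coupling series through order $t^6$. Zhong [12] relates other orthosymplectic quivers to quivers with trifundamentals. We know of no proof of the SO(8) identities of [1], and no exact series for its larger quivers.

The goal of this paper is to supply both, and to complete the range $s,c,v\le2$. Our results are as follows.

1. Every Coulomb branch identity in section 3 of [1] holds to all orders, with a fugacity for each Cartan generator of the flavour symmetry. The five highest weight generating functions (HWGs) proposed there are correct.
2. The four cones for which [1] has only truncated series are given by (3.8), (3.9), (3.13) and (3.14). Formula (3.13) is the monopole formula of a new good quiver. Both quivers given in [1] for that cone are bad.
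3. We give quivers for $(s,c,v)=(1,1,0)$, $(1,1,1)$ and $(2,2,2)$. The series of the last two are exactly triality invariant.

Our main tools are two gluing identities. They are cases of the Hall–Littlewood formula proposed in [13]. We prove them, including half-integer fluxes, by adapting the unramified theta correspondence [16] and the doubling method [17]. The relation of Coulomb branches to spherical harmonic analysis and the Weil representation is known [18].

What we prove are identities of Hilbert series. As in [1], their 5d interpretation relies on the brane web rules and on the B2G prescription.

Section 2 sets up the building blocks and section 3 treats the SO(8) theories in turn. Section 4 lists open problems. Appendix A proves the gluing identities, and appendix B compares low orders with the tables of [1].

## 2 Orthosymplectic tails vs SU(2) legs

### 2.1 Conventions

For a flux $m$ of a gauge group $G$, put
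$$\ell(m)=\sum_{\alpha>0}|\alpha(m)|,\qquad [m]=P_G(m)\,t^{-2\ell(m)},\qquad P_G=P_G(0),$$
where $P_G(m)$ is the dressing factor of [5]. The Hilbert series HS is a sum over dominant fluxes. It has a factor $[m]$ for each node and a factor $t^{|w(m)|}$ for each weight $w$ of a hypermultiplet. An SO–USp link contributes
$$\Theta(m,n)=t^{2\sum_{i,j}\max(|m_i|,|n_j|)} .$$
When the matter allows it, we add the all-integer and all-half-integer sectors, as in [1].

We write $G\{A,B,\dots\}$ for a node $G$ with arms $A,B,\dots$. Square brackets denote flavour nodes, including SO(1) nodes, which carry no flux. Subscripts list extra fundamental (F), symmetric ($S^2$) and antisymmetric ($\wedge^2$) hypermultiplets. An asterisk marks a bad node. Two arms recur:
$$\tau=\mathrm{USp}(2)-\mathrm{SO}(2),\qquad \beta=\mathrm{USp}(2)^*-[\mathrm{SO}(1)] .$$

The notation $f\doteq F$ means that $F$ is the HWG of $f$. Non-dominant monomials in $F$ are converted to characters by the Weyl character formula. The fugacities $\mu,\nu,\lambda$ refer to SU(2), and $\mu_{1,2},\nu_{1,2}$ to USp(4), with $\mu_1$ the $\mathbf 4$. Finally,
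$$\chi_k(x)=\frac{x^{k+1}-x^{-k-1}}{x-x^{-1}},\qquad \kappa(x)=\mathrm{PE}[t^2\chi_2(x)],\qquad \gamma(x)=\frac{1-t^2/x}{1-1/x},$$
$$\oint_xf=\oint_{|x|=1}\frac{dx}{2\pi i x}\,\frac{1-x^2}{\kappa(x)}\,f(x).$$

### 2.2 SU(2) nodes

An SU(2) flux is $a\in\frac12\mathbb Z_{\ge0}$. It has $[a]=P(a)t^{-4a}$, where $P(0)=1/(1-t^4)$ and $P(a)=1/(1-t^2)$ otherwise. We parametrise the fluxes of USp(2), SO(3), SO(4) and U(2) as
$$a,\qquad 2a,\qquad (a+b,a-b),\qquad (u+a,u-a).$$
The U(1) factor of U(2) contributes $q^I/(1-t^2)$, with $I=2u\in\mathbb Z$.

A U(1) or SO(2) node attached to an SU(2) node will be called a *leg*. It contributes
$$h_a(x)=\sum_{k\in a+\mathbb Z}\frac{x^{2k}t^{2\max(a,|k|)}}{1-t^2}=(1-t^2)\,\kappa(x)\,t^{2a}r_{2a}(x)\doteq\frac{(\mu t)^{2a}}{1-\mu^2t^2},\tag{2.1}$$
where $r_k=\chi_k-t^2\chi_{k-2}=\gamma(x^2)x^k+\gamma(x^{-2})x^{-k}$.

An SO(4)–USp(2) link is a trifundamental half-hypermultiplet. It contributes
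$$T(a,b,c)=t^{\sum_{\pm\pm}|a\pm b\pm c|}=t^{2\max(c,a+b)+2\max(c,|a-b|)}$$
if $a+b+c\in\mathbb Z$, and we set $T=0$ otherwise. Both $h$ and $T$ are extended as even functions of each flux.

**Lemma 1.** The following identities hold, with $k\in\mathbb Z_{\ge0}$:
$$\oint_xh_ah_b=\delta_{ab}/[a],\tag{2.2}$$
$$\sum_c[c]\,T(a,b,c)\,h_c(x)=h_a(x)h_b(x),\tag{2.3}$$
$$\sum_a[a]\,h_a(x)h_a(y)\,t^{2\max(k,2a)}\doteq(\mu_2t^2)^k\,\mathrm{PE}[\mu_1^2t^2+\mu_2^2t^4],\tag{2.4}$$
$$\sum_{a-b\in\mathbb Z}[a][b]\,h_a(x)h_b(y)\,\zeta^{2\max(a,b)}=\kappa(x)\kappa(y)Z(\zeta),\tag{2.5}$$
$$\sum_{k}[k]\,t^{2k}h_k(w)h_{k/2}(y)=\mathrm{PE}[t\chi_2(w)\chi_1(y)].\tag{2.6}$$
Here $Z(\zeta)=\mathrm{PE}[\zeta t^{-2}\chi_1(x)\chi_1(y)-\zeta^2-\zeta^2t^{-4}]$.

*Proof.* For $a\ge b$, the symmetry $x\to1/x$ turns the left side of (2.2) into
$$(1-t^2)t^{2a+2b}\oint\frac{dx}{2\pi ix}\,\frac{x^{2a}r_{2b}(x)}{\gamma(x^{-2})}.$$
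The only possible pole inside the contour is $x=0$. Its residue is $0$ for $a>b$, $1$ for $a=b>0$, and $1+t^2$ for $a=b=0$.

By (2.1), partial sums telescope. For $j\in\frac12\mathbb Z_{\ge0}$,
$$\sum_{a\le j,\ a\in j+\mathbb Z}[a]h_a=\kappa\,t^{-2j}\chi_{2j}.\tag{2.7}$$
Summation by parts then turns the left side of (2.3) into
$$(1-t^2)\kappa\left[t^{2a+2b}\chi_{2a-1}\chi_{2b-1}+(1+t^2)h_{a+b}\right].$$
This equals $h_ah_b$, because $\gamma(x^2)+\gamma(x^{-2})=1+t^2$ implies
$$r_jr_k-(1+t^2)r_{j+k}=\frac{\chi_{j-1}\chi_{k-1}}{(1-t^2)\kappa}.$$

In the same way, the left side of (2.5) becomes $(1-\zeta^2)\kappa(x)\kappa(y)\sum_k(\zeta/t^2)^k\chi_k(x)\chi_k(y)$. Summing the geometric series gives the right side.

For (2.4), the recursion $\chi_1r_k=r_{k+1}+r_{k-1}$ gives the Christoffel–Darboux formula
$$\sum_{2a\le k}[a]h_a(x)h_a(y)=(1-t^2)\kappa(x)\kappa(y)\,\frac{r_{k+1}(x)r_k(y)-(x\leftrightarrow y)}{\chi_1(x)-\chi_1(y)} .$$
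Insert $(1-t^2)\kappa\, r_k=\sum_{j\ge0}t^{2j}\chi_{k+2j}$, and use the USp(4) characters
$$\chi_{[d,e]}=\frac{\chi_{d+e+1}(x)\chi_e(y)-(x\leftrightarrow y)}{\chi_1(x)-\chi_1(y)}.$$
The partial sum then has HWG $\mu_2^k(1-\mu_2t^2)\,\mathrm{PE}[t^2+\mu_1^2t^2+\mu_2^2t^4]$. Summation by parts gives (2.4).

For (2.6), put $D(\xi)=(1-\xi y)(1-\xi/y)$. The sum over $k$ is geometric and equals
$$\kappa(y)\sum_{w\to w^{\pm1}}\frac{1+t^2w^2}{(1-w^{-2})D(tw^2)}=\frac{(1-t^2)\kappa(y)D(-t)}{D(tw^2)D(tw^{-2})}.$$
Since $(1-t^2)\kappa(y)D(-t)=1/D(t)$, this is (2.6). ∎

By (2.3), the arm $\tau$ on an SO(4) node is one leg on $a$ and one leg on $b$. We refine all series by giving every leg its own fugacity, which is the refinement of [13]. Setting the fugacities to one returns the series of [1].

Equations (2.2) and (2.3) also give $T(a,b,c)=\oint_xh_ah_bh_c$, and hence the crossing relation
$$\sum_c[c]\,T(a,b,c)\,T(c,d,e)=\oint_xh_ah_bh_dh_e .\tag{2.8}$$
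Likewise, any tree of trifundamentals without legs on its internal nodes sums to $\oint_x\prod h$, with one factor for each external flux. We also use the known formula [14]
$$\sum_a[a]\,h_a(x)h_a(y)h_a(z)=\mathrm{PE}[t\chi_1(x)\chi_1(y)\chi_1(z)].\tag{2.9}$$

### 2.3 Hall–Littlewood blocks and bad nodes

For dominant $m$, define
$$\Psi^G_m(\sigma)=(1-t^2)^{\mathrm{rk}\,G}\,t^{\ell(m)}\sum_{w\in W}w\Big[\sigma^m\prod_{\alpha>0}\gamma(\sigma^{\alpha^\vee})\Big],$$
and extend it to all $m$ by Weyl invariance. Let $\sigma_G$ be the point with $\sigma_G^m=t^{-\ell(m)}$ for dominant $m$. There $\Psi^G_m(\sigma_G)=1/P_G$.

The Hall–Littlewood series of [13] are $H_\rho(m)=\mathrm{PE}[k_\rho]\,\Psi^G_m(\sigma_\rho)$. We need the following ones.

| $G$ | $\rho$ | $\sigma_\rho$ | $k_\rho$ |
|---|---|---|---|
| SO$(4N)$ | $[2N,2N]$ | $(zt^{1-2N},zt^{3-2N},\dots,zt^{2N-1})$ | $\sum_{i=1}^N(\chi_2(z)t^{4i-2}+t^{4i})$ |
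| SO(8) | $[2^2,1^4]$ | $(x_1/t,\,x_1t,\,x_2x_3,\,x_2/x_3)$ | $t^2\sum_i\chi_2(x_i)+t^3\prod_i\chi_1(x_i)+t^4$ |
| SO(8) | $[3,2^2,1]$ | $(y/t,\,1/(yt),\,t^{-2},\,1)$ | $\chi_2(y)t^2+\chi_1(y)(2t^3+t^5)+3t^4$ |
| USp(4) | $[1^5]$ | $(xy,\,x/y)$ | $(\chi_2(x)+\chi_2(y)+\chi_1(x)\chi_1(y))t^2$ |
| USp(4) | $[2^2,1]$ | $(y/t,\,1/(yt))$ | $\chi_2(y)t^2+\chi_1(y)t^3+t^4$ |

**B2G.** A node USp$(2N)^*$ whose neighbours carry the SO$(4N)$ flux $m$ contributes $H_{[2N,2N]}(m;z)$, or its image under $m_{2N}\to-m_{2N}$. We call these the two chiralities.

For $N=1$ the contribution is $h_a(z)$ or $h_b(z)$, which is the rule of [1]. For $N>1$, [1] defers the details and reports agreement with the Hall–Littlewood technique, so we take the above as the definition. Appendix B confirms that it reproduces the coefficients of [1] in the orders compared.

The next two lemmas are proved in appendix A. In both, the summed fluxes are integer or half-integer together with $m$.

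**Lemma 2.** Let $G,H,G',d$ be one of the following. In the last case $\Theta=t^{\sum|m_i-n_j|}$.

| $G$ | $H$ | $G'$ | $d$ | range |
|---|---|---|---|---|
| SO$(2M)$ | USp$(2N)$ | SO$(2M-2N)$ | $2M-2N$ | $M\ge N+2$ |
| USp$(2M)$ | SO$(2N)$ | USp$(2M-2N)$ | $2M-2N+2$ | $M\ge N$ |
| U$(M)$ | U$(N)$ | U$(M-N)$ | $M-N+1$ | $M\ge N$ |

If all $|\sigma_i^{\pm1}t^d|<1$, then
$$\sum_n[n]\,\Theta(m,n)\,\Psi_n^H(\sigma)=P_{G'}\,\mathrm{PE}\Big[t^d\sum_i(\sigma_i+\sigma_i^{-1})\Big]\,\Psi^G_m(\sigma,\sigma_{G'}).\tag{2.10}$$

**Lemma 3.** For every SO(8) flux $m$,
$$\sum_{a,b}[a][b]\,H_{[6,6]}(m,a+b,a-b;x_1)\,h_a(x_2)h_b(x_3)=H_{[2^2,1^4]}(m;x).\tag{2.11}$$

Write an SO(8) flux as $m=(a_1+b_1,a_1-b_1,a_2+b_2,a_2-b_2)$. The roots are $\pm2a_i$, $\pm2b_i$ and $\pm a_1\pm b_1\pm a_2\pm b_2$. The lattice condition is $a_1+b_1+a_2+b_2\in\mathbb Z$. Every permutation $\pi$ of the four labels is therefore an automorphism, and $\Psi_{\pi m}(\pi\sigma)=\Psi_m(\sigma)$. Triality is the $S_3$ that permutes $(a_1,a_2,b_2)$.

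The table gives
$$\sigma_{[2^2,1^4]}^m=t^{-2b_1}x_1^{2a_1}x_2^{2a_2}x_3^{2b_2},\qquad \sigma_{[3,2^2,1]}^m=y^{2b_1}t^{-2(a_1+a_2+b_2)}.$$
Hence, for $\pi\in S_3$,
$$H_{[2^2,1^4]}(\pi m;\pi x)=H_{[2^2,1^4]}(m;x),\qquad H_{[3,2^2,1]}(\pi m;y)=H_{[3,2^2,1]}(m;y).\tag{2.12}$$

Similarly, the exchange $b_1\leftrightarrow a_2$ maps $\sigma_{[4,4]}$ to $(z^2,t^{-4},t^{-2},1)$. Lemma 2 with $G=\mathrm{SO}(8)$ and $H=\mathrm{USp}(2)$ then gives
$$H_{[4,4]}(m;z)=\sum_c[c]\,h_c(z)\,T(a_1,a_2,c)\,T(b_1,b_2,c).\tag{2.13}$$

## 3 SO(8) triality

We write $\mathrm{MQ}_i^{s,c,v}$ for the quiver of the $i$-th cone of SO(8)$+s\mathbf S+c\mathbf C+v\mathbf V$. All quivers are from [1], except (3.2), (3.4), (3.11) and (3.15).

Two sums over the instanton number occur. The first is
$$E(B)=\sum_Iq^IB^{|I|}=\mathrm{PE}[(q+q^{-1})B-B^2].$$
The second is
$$\mathcal S(A,B,C)=\sum_{I\in\mathbb Z}\sum_{k\ge0}P(k)\,q^IA^{\max(k-|I|,0)}B^{\min(k,|I|)}C^{\max(|I|-k,0)},$$
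which evaluates to
$$\mathcal S=\frac1{(1-t^2)(1-A)}\left[\sum_{\pm}\frac{1-ACq^{\pm1}}{(1-Bq^{\pm1})(1-Cq^{\pm1})}-1\right]-\frac{t^2E(C)}{1-t^4}.$$

### 3.1 SO(8)+1V ⟷ SO(8)+1S, and SO(8)+1S+1C

The quivers with one hypermultiplet are
$$\mathrm{MQ}_1^{0,0,1}=\mathrm U(1)_{3\mathrm F+S^2}-\mathrm{USp}(2)^*-[\mathrm{SO}(2)],\qquad \mathrm{MQ}_1^{1,0,0}=\mathrm U(1)_{3\mathrm F+S^2}-\mathrm U(1)-[1].$$
If the first node has flux $I$, its own matter gives $t^{5|I|}$ and either arm gives $h_{I/2}$. So both have the HWG proposed in [1]:
$$\mathrm{HS}\doteq\mathrm{PE}[(1+\mu^2)t^2]\,E(\mu t^6).\tag{3.1}$$

The theories 2**S** and 1**S**+1**C** share a web at infinite coupling. It contains two copies of the subweb formed by a $(2,1)$ and a $(2,-1)$ five-brane, with stable intersection $4-2=2$. Following the SO(6) analysis in section 2.1.1 of [1], we obtain 1**S**+1**C** by freezing one copy:
$$\mathrm{MQ}_1^{1,1,0}=\mathrm U(1)_{2\mathrm F+S^2}\{\mathrm U(1)-[1],\ \mathrm U(1)-[1]\}.\tag{3.2}$$
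The same computation gives $\mathrm{HS}\doteq\mathrm{PE}[(1+\mu^2+\nu^2)t^2]\,E(\mu\nu t^6)$.

### 3.2 SO(8)+2V ⟷ SO(8)+2S, and SO(8)+2S+1C ⟷ SO(8)+2S+1V ⟷ SO(8)+1S+2V

The quivers are
$$\begin{aligned}
\mathrm{MQ}_1^{0,0,2}&=\mathrm{SO}(3)\{\beta,\beta,\mathrm U(1)_{3\mathrm F}\},\\
\mathrm{MQ}_1^{2,0,0}&=\mathrm U(2)_{S^2+3\wedge^2}\{\mathrm U(1),\mathrm U(1)\},\\
\mathrm{MQ}_1^{1,0,2}&=\mathrm{SO}(3)\{\beta,\beta,\mathrm U(1)_{2\mathrm F}-\mathrm U(1)-[1]\},\\
\mathrm{MQ}_1^{2,1,0}&=\mathrm U(2)_{S^2+2\wedge^2}\{\tau,\mathrm U(1)\},\\
\mathrm{MQ}_1^{2,0,1}&=\mathrm U(2)_{S^2+2\wedge^2}\{\mathrm U(1),\mathrm U(1),\mathrm{USp}(2)^*\}.
\end{aligned}$$

The $S^2$ of U(2) and the SO(3)–U(1) link both contribute $t^{|I|+2\max(|I|,2a)}$. Each $\wedge^2$ or F contributes $t^{|I|}$. The arm $\beta$ gives $h_a$, and the arm $\tau$ gives $h_ah_{I/2}$. With the chirality used in [1], the bad node of $\mathrm{MQ}_1^{2,0,1}$ gives $h_{I/2}$.

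Put $j=0$ for the first two quivers and $j=1$ for the other three. Every quiver then has
$$\mathrm{HS}=\sum_I\frac{q^It^{(4-j)|I|}}{1-t^2}\,h_{I/2}(z)^j\sum_a[a]\,h_a(x)h_a(y)\,t^{2\max(|I|,2a)}.$$
By (2.4),
$$\mathrm{HS}\doteq\mathrm{PE}[(1+\mu_1^2+j\nu^2)t^2+\mu_2^2t^4]\,E(\mu_2\nu^jt^6).\tag{3.3}$$
This proves both sets of equalities and both proposed HWGs.

### 3.3 SO(8)+1S+1C+1V

This theory shares its web with 2**S**+1**V**. For SO(6), [1] separates such pairs by the chirality of the bad node. We apply the same rule, which is tested independently in section 3.5:
$$\mathrm{MQ}_1^{1,1,1}=\mathrm U(2)_{S^2+2\wedge^2}\{\mathrm U(1),\mathrm U(1),\mathrm U(1)\}.\tag{3.4}$$
Triality permutes the three legs. Equation (2.1) with $k=2a$ gives
$$\mathrm{HS}\doteq\mathrm{PE}[(1+\mu^2+\nu^2+\lambda^2)t^2]\ \mathcal S(\mu\nu\lambda t^3,\ \mu\nu\lambda t^6,\ t^5).\tag{3.5}$$

### 3.4 SO(8)+2S+2C ⟷ SO(8)+2S+2V

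The first cones are described by
$$\begin{aligned}
\mathrm{MQ}_1^{2,2,0}&=\mathrm{SO}(4)\{\tau,\tau,\mathrm U(2)_{2\wedge^2}\},\\
\mathrm{MQ}_1^{2,0,2}&=\mathrm{SO}(4)\big\{\mathrm{USp}(2)^*,\mathrm{USp}(2)^*,\mathrm U(2)_{2\wedge^2}\{\mathrm U(1),\mathrm U(1)\}\big\}.
\end{aligned}$$
With fluxes $(a+b,a-b)$ and $(u+c,u-c)$, both series have the form
$$\sum_{a,b,c,u}\frac{q^It^{2|I|}}{1-t^2}\,[a][b][c]\;T(a,b+u,c)\,T(a,b-u,c)\times(\text{legs}).\tag{3.6}$$
The product of the two $T$'s is $t^{\sum|u\pm a\pm b\pm c|}$, which is symmetric in $a,b,c$. The numbers of legs on $(a,b,c)$ are $(2,2,0)$ in the first quiver. For equal chiralities they are $(2,0,2)$ in the second. The two series are therefore equal.

To evaluate the first, apply (2.8) to the node $c$, which has no legs:
$$\begin{aligned}
\sum_c[c]\,T(a,b+u,c)\,T(a,b-u,c)&=\sum_k[k]\,T(a,a,k)\,T(b+u,b-u,k)\\
&=\sum_{k\in\mathbb Z_{\ge0}}[k]\,t^{2k+2\max(k,2a)+2\max(k,2b)+2\max(k,|I|)} .
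\end{aligned}\tag{3.7}$$
The sums over $a$ and $b$ now factorise, and each is (2.4). Hence
$$\mathrm{HS}\doteq\mathrm{PE}[(1+\mu_1^2+\nu_1^2)t^2+(\mu_2^2+\nu_2^2)t^4]\ \mathcal S(\mu_2\nu_2t^4,\ \mu_2\nu_2t^6,\ t^4).\tag{3.8}$$

The second cone has the quiver $\mathrm U(1)-\mathrm{USp}(2)=\mathrm{USp}(2)-\mathrm U(1)$ in both frames. Its series is (2.5) at $\zeta=t^4$, namely $\mathrm{PE}[\chi_{[2,0]}t^2-t^4-t^8]$. This is the series of the nilpotent cone of $\mathfrak{usp}(4)$. Its HWG is known [15] and is the one proposed in [1]:
$$\mathrm{PE}[\mu_1^2t^2+(\mu_2+\mu_2^2)t^4+\mu_1^2t^6+\mu_1^2\mu_2t^8-\mu_1^4\mu_2^2t^{16}].$$

### 3.5 SO(8)+1S+1C+2V ⟷ SO(8)+2S+1C+1V

The first cones are described by
$$\begin{aligned}
\mathrm{MQ}_1^{2,1,1}&=\mathrm{SO}(4)\{\mathrm{USp}(2)^*,\ \tau,\ \mathrm U(2)_{2\wedge^2}-\mathrm U(1)\},\\
\mathrm{MQ}_1^{1,1,2}&=\mathrm{USp}(4)^*\big\{\mathrm{SO}(3)-\beta,\ \ \mathrm{SO}(3)-\mathrm{USp}(2)\{[\mathrm{SO}(1)],\mathrm{SO}(2)\},\ \ \mathrm U(1)_{2\mathrm F}\big\}.
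\end{aligned}$$
The first series is (3.6) with legs $(2,1,1)$.

In the second quiver, the central node sees the flux $(2a,0,2b,2u)$. By (2.13) it contributes $\sum_c[c]\,h_c\,T(a,b+u,c)\,T(a,b-u,c)$. The two SO(3) arms supply one leg on $a$ and two on $b$. This is (3.6) with legs $(1,2,1)$, so the two series are equal.

Opposite chiralities in $\mathrm{MQ}_1^{2,0,2}$ give legs $(1,1,2)$, and hence this same series. So changing one chirality does turn 2**S** into 1**S**+1**C** here, as assumed in section 3.3.

For a closed form, place the two legs on $c$ and sum over $(a,b)$ by Lemma 2. The result is $H_{[1^5]}(u+c,u-c)$. The definition of $\Psi$ and the Weyl character formula give, for $n_1\ge n_2\ge0$,
$$H_{[1^5]}(n)\doteq(\mu_1t^3)^{2n_2}(\mu_2t^4)^{n_1-n_2}\,\mathrm{PE}[\mathfrak n\,t^2],\qquad \mathfrak n=\mu_1^2+\mu_2+\frac{\mu_1^2}{\mu_2}+\frac{\mu_2^2}{\mu_1^2}.$$
With $k=2c$ we have $2n_2=|k-|I||$ and $n_1-n_2=\min(k,|I|)$. Therefore
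$$\mathrm{HS}\doteq\mathrm{PE}[(1+\nu^2+\lambda^2+\mathfrak n)t^2]\ \mathcal S(\mu_1\nu\lambda t^3,\ \mu_2\nu\lambda t^6,\ \mu_1t^5).\tag{3.9}$$

The second cones are described by
$$\mathrm{MQ}_2^{2,1,1}:\ \mathrm{USp}(2)=\mathrm{USp}(2)\{\mathrm U(1),\mathrm{SO}(2)\},\qquad \mathrm{MQ}_2^{1,1,2}:\ \mathrm{SO}(3)\{\beta,\beta,\mathrm{USp}(2)-[\mathrm{SO}(5)]\}.$$
Each has a node $a$ with two legs. The remaining USp(2) node contributes $\sum_c[c]T(a,0,c)^2$ in the first quiver and $\sum_k[k]T(a,a,k)T(0,0,k)$ in the second. These are equal by (2.8). Applying (2.4) to the second form gives the proposed HWG:
$$\begin{aligned}
\mathrm{HS}&\doteq\mathrm{PE}[\mu_1^2t^2+\mu_2^2t^4]\sum_{k\ge0}P(k)(\mu_2t^4)^k\\
&=\mathrm{PE}[\mu_1^2t^2+(1+\mu_2+\mu_2^2)t^4+\mu_2t^6-\mu_2^2t^{12}].
\end{aligned}\tag{3.10}$$

### 3.6 SO(8)+2S+2C+1V ⟷ SO(8)+2S+1C+2V

The first cones are described by
$$\begin{aligned}
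\mathrm{MQ}_1^{2,2,1}&=\mathrm{USp}(6)^*\{\mathrm U(2)_{\wedge^2},\ \mathrm{SO}(4)-\tau,\ \mathrm{SO}(4)-\tau\},\\
\mathrm{MQ}_1^{2,1,2}&=\mathrm{USp}(6)^*\{\mathrm U(2)_{\wedge^2}-\mathrm U(1),\ \mathrm{SO}(4)-\mathrm{USp}(2)^*,\ \mathrm{SO}(4)-\tau\}.
\end{aligned}$$

**Proposition 4.** Both have the same refined series as the good quiver
$$\mathrm{USp}(4)\{\mathrm U(2)_{\wedge^2}-\mathrm U(1),\ \mathrm{SO}(4)-\tau,\ \mathrm{SO}(4)-\tau\}.\tag{3.11}$$

*Proof.* Let the three neighbours of the central node have fluxes $(a_i+b_i,a_i-b_i)$, and call their union $m$. The chirality of the central node can be absorbed by $a_3\leftrightarrow b_3$, so we may take $b_1=u$. Attach legs to all five SU(2) fluxes:
$$\Phi_u(x;y)=\sum[a_1][a_2][b_2][a_3][b_3]\;H_{[6,6]}(m;x_1)\,h_{a_1}(y_1)h_{a_2}(y_2)h_{b_2}(y_3)h_{a_3}(x_2)h_{b_3}(x_3).$$

This function has two kinds of symmetry.

- Sum over $(a_3,b_3)$ by Lemma 3. Then (2.12) shows that $\Phi_u$ is symmetric in the three pairs $(x_i,y_i)$.
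- Exchanging the two SO(4) nodes shows that $\Phi_u$ is invariant under $(x_2\,y_2)(x_3\,y_3)$.

Conjugating the second symmetry by the first, $\Phi_u$ is also invariant under
$$(x_1\,y_1)(x_3\,y_3).\tag{3.12}$$

To *close* a fugacity $w$, divide by $h_0(w)$ and then set $w=1/t$. Since $r_k(1/t)=(1+t^2)t^{-k}$, closing the fugacity of a leg deletes that leg. Up to the common sum over $u$, $\mathrm{MQ}_1^{2,2,1}$ is $\Phi_u$ with $y_1$ closed. Similarly, $\mathrm{MQ}_1^{2,1,2}$ is $\Phi_u$ with $y_2$ or $y_3$ closed. The first symmetry shows that they agree.

By (3.12) we may close $x_1$ instead. At $x_1=1/t$ the point $\sigma_{[6,6]}$ is Weyl conjugate to $(\sigma_{\mathrm{USp}(4)},\sigma_{\mathrm{SO}(8)})$. Thus
$$\frac{H_{[6,6]}(m;x_1)}{h_0(x_1)}\bigg|_{x_1=1/t}=\mathrm{PE}[3t^4+t^6+3t^8+t^{10}+2t^{12}]\,\Psi_m^{\mathrm{SO}(12)}(\sigma_{\mathrm{USp}(4)},\sigma_{\mathrm{SO}(8)}).$$
By Lemma 2 with $H=\mathrm{USp}(4)$ and $\sigma=\sigma_H$, the right side equals $\sum_n[n]\,\Theta(m,n)$. The bad USp(6) node has become an ordinary USp(4) node, and all five legs remain. This is (3.11).

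It remains to justify closing term by term. Let $m_1\ge m_2\ge\dots$ be the absolute values of the entries of $m$. The monomials of $\Psi_m$ lie in the convex hull of the Weyl orbit of $m$. So $H_{[6,6]}$ has order at least $5m_1+3m_2+3m_3$ in $t$. If $x_1^{\pm1}$ is counted as $t^{-1}$, then $H_{[6,6]}/h_0$ has order at least $4m_1+4m_2+2m_3$.

The other factors lower the order by at most $2(m_1+m_2+m_3)$. Closing a leg instead of $x_1$ lowers it by at most a further $2m_1$. In each case the order is at least $m_1$, so each power of $t$ receives finitely many contributions. ∎

Summing the two orthosymplectic arms of (3.11) by Lemma 2 makes the full symmetry $\mathrm{USp}(4)^2\times\mathrm{SU}(2)\times\mathrm U(1)$ manifest:
$$\mathrm{HS}=\sum_{n,a,u}\frac{q^It^{|I|}}{1-t^2}\,[n][a]\,h_a(z)\,\Theta\big((u+a,u-a),n\big)\,H_{[1^5]}(n;x,x')\,H_{[1^5]}(n;y,y').\tag{3.13}$$

The second cones are both built on the pentagon
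$$\mathrm{SO}(4)_1-\mathrm{USp}(4)^*-\mathrm{SO}(4)_2-\mathrm{USp}(2)_f-\mathrm{USp}(2)_e-\mathrm{SO}(4)_1 ,$$
where the subscripts now label fluxes. In $\mathrm{MQ}_2^{2,2,1}$ both SO(4) nodes carry the arm $\tau$. In $\mathrm{MQ}_2^{2,1,2}$ the arm on $\mathrm{SO}(4)_1$ is $\mathrm{USp}(2)^*$ instead, and $f$ carries a leg. By (2.13) the pentagon contributes
$$T(a_1,b_1,e)\,T(e,f,0)\,T(f,a_2,b_2)\,T(a_1,a_2,c)\,T(b_1,b_2,c)\,h_c .$$

The nodes without legs are $e,f$ in the first quiver. In the second they are $e,b_1$, up to the exchange $a_i\leftrightarrow b_i$. Summing over them as in (2.8) gives, respectively,
$$T(a_1,a_2,c)\,T(b_1,b_2,c)\oint_\xi h_0h_{a_1}h_{a_2}h_{b_1}h_{b_2},$$
$$T(a_1,c,a_2)\,T(f,b_2,a_2)\oint_\xi h_0h_{a_1}h_ch_fh_{b_2}.$$
In both cases each of the five remaining nodes has one leg. The two sums differ only by a relabelling, so they are equal.

Write each $T$ as an integral and apply (2.9) five times. With $X=\chi_1(x)+\chi_1(x')$ and $Y=\chi_1(y)+\chi_1(y')$, we obtain
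$$\mathrm{HS}=\oint_{\xi_1}\oint_{\xi_2}\oint_{\xi_3}h_0(\xi_1)\,\mathrm{PE}\Big[t\,\chi_1(\xi_1)\big(\chi_1(\xi_2)X+\chi_1(\xi_3)Y\big)+t\,\chi_1(\xi_2)\chi_1(\xi_3)\chi_1(z)\Big].\tag{3.14}$$
Here $X$ and $Y$ are the fundamental characters of the two USp(4) flavour groups.

### 3.7 SO(8)+2S+2C+2V

The web of [1] for 2**S**+2**C**+1**V** has the vector on its right-hand side. We add a second vector on the left in the same way. The numbers of D5-branes along the O5-plane become
$$\tfrac12,\ 1,\ \tfrac32,\ 2,\ \tfrac72,\ 4,\ \tfrac72,\ 2,\ \tfrac32,\ 1,\ \tfrac12 .$$
Four NS5-branes meet the central segment and end in pairs on two 7-branes. The rules of [6] give
$$\mathrm{MQ}_1^{2,2,2}=\mathrm{SO}(8)\{A,\ A,\ \mathrm{USp}(4)-\mathrm U(2)\},\qquad A=\mathrm{USp}(6)^*-\mathrm{SO}(4)-\tau .\tag{3.15}$$
Triality maps this 5d theory to itself, although no arm of (3.15) displays it.

**Proposition 5.** Let $w^2$ be the topological fugacity of the U(2) node. Then
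$$\mathrm{HS}=\oint_y\mathrm{PE}[t\chi_2(w)\chi_1(y)]\sum_m[m]\,H_{[2^2,1^4]}(m;x)\,H_{[2^2,1^4]}(m;x')\,H_{[3,2^2,1]}(m;y).\tag{3.16}$$
In particular, the series is symmetric in the three pairs $(x_i,x_i')$.

*Proof.* Lemma 3 evaluates the two arms $A$. Let $U(n;w)$ be the contribution of the U(2) node in the USp(4) flux $n$, and put $n_\pm=n_1\pm n_2$.

Apply Lemma 2 to $(\mathrm U(4),\mathrm U(2))$, with $m=(n_1,n_2,-n_2,-n_1)$ and $\sigma=w^2\sigma_{\mathrm U(2)}$. Using $\mathfrak{su}(4)=\mathfrak{so}(6)$, we get
$$\begin{aligned}
U(n;w)&=\mathrm{PE}[\chi_2(w)(t^2+t^4)+t^4]\,\Psi^{\mathrm{SO}(6)}_{(n_+,n_-,0)}(w^2,t^{-2},1)\\
&=\sum_{k\in\mathbb Z_{\ge0}}[k]\,t^{2k}h_k(w)\,g_k,\qquad g_k=t^{2\max(k,n_+)+2\max(k,n_-)}.
\end{aligned}\tag{3.17}$$
The second line is Lemma 2 for $(\mathrm{SO}(6),\mathrm{USp}(2))$.

Next, we claim that $\sum_k[k/2]\,h_{k/2}(y)\,g_k=H_{[2^2,1]}(n;y)$. Both sides equal
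$$(1-t^2)\kappa(y)\sum_{y\to y^{\pm1}}\frac{1+t/y}{(1-y^{-2})(1-ty)}\left[t^{2n_+}(ty)^{n_-}-\frac{ty-t^2}{1-t^3y}\,(t^3y)^{n_+}\right].$$
On the left this follows by summation by parts, since (2.7) gives the partial sums $\kappa\,t^{-k}(\chi_k+t\chi_{k-1})$. On the right, four of the eight Weyl terms vanish because $\gamma(t^2)=0$, and the other four are those displayed.

Orthogonality (2.2) now gives $g_k=\oint_yh_{k/2}(y)H_{[2^2,1]}(n;y)$. Inserting this in (3.17) and using (2.6), we find
$$U(n;w)=\oint_y\mathrm{PE}[t\chi_2(w)\chi_1(y)]\,H_{[2^2,1]}(n;y).$$
Lemma 2 for $(\mathrm{SO}(8),\mathrm{USp}(4))$ gives $\sum_n[n]\,\Theta(m,n)H_{[2^2,1]}(n;y)=H_{[3,2^2,1]}(m;y)$. This proves (3.16).

The summand has order at least $2m_1+m_2+m_3$ in $t$, so the sum converges. The symmetry follows from (2.12). ∎

Through order $t^3$, only $m=0$ and the three minuscule fluxes contribute. With $X_i=\chi_1(x_i)+\chi_1(x_i')$,
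$$\mathrm{HS}=1+\Big(\chi_2(w)+\sum_{i=1}^3\chi_{[2,0]}(x_i,x_i')\Big)t^2+X_1X_2X_3\,t^3+\dots\tag{3.18}$$
The $t^2$ term is the adjoint character of $\mathrm{USp}(4)^3\times\mathrm{SU}(2)$, so the instanton symmetry is enhanced. The $t^3$ term matches the cubic gauge invariant in $\mathbf S\otimes\mathbf C\otimes\mathbf V$.

The rank of (3.15) is 22, as expected. The gauge theory has a Higgs branch of dimension $48-28=20$. It can be Higgsed to SU(2) with four flavours, whose Higgs branch gains two dimensions at infinite coupling.

The sum over $m$ in (3.16) is the series of a $D_4$ three-punctured sphere [14]. The integral gauges its SU(2) together with three doublet half-hypermultiplets. The same sphere, with one half-hypermultiplet, describes an S-dual frame of the 4d theory with this matter [19].

## 4 Conclusion

We have proved the SO(8) Coulomb branch identities of [1] in refined form and evaluated every cone listed there. With the three new quivers and the pure gauge theory [3], each triality class with $s,c,v\le2$ now has an exact formula. In each case, triality of the 5d gauge group becomes a permutation of SU(2) fluxes.

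Several questions remain open. We have not shown that the Coulomb branches are isomorphic as varieties, nor that the lists of cones are complete. We have not treated the 3d Higgs branches or the SO(6) quivers of [1].

Closing a leg should describe the Higgsing of SO(8) to SO(7). It would be interesting to compare the resulting quivers with [11], and to continue to $G_2$.

## A Proofs of the gluing identities

### A.1 Monopole sums as integrals

For fixed $m$, the left sides of (2.10) and (2.11) are finite sums of geometric series. Both sides of each identity are therefore rational functions. It suffices to prove them for $t=p^{-1/2}$, with $p$ any odd prime, and for positive fugacities near one.

Regard $G$ as a split group over $F=\mathbb Q_p$, and give $K=G(\mathbb Z_p)$ volume one. To include half-integer fluxes, adjoin the diagonal element $p^{(1/2,\dots,1/2)}\in G(F(\sqrt p))$. This adds one *odd* coset. For SO and USp it consists of the similitudes of multiplier $p$, divided by $\sqrt p$. The Cartan and Iwasawa decompositions are inherited from the similitude group.

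Two elements of equal parity act $F$-rationally on a tensor product. Below, $h$ always has the parity of $g$.

We use the following standard facts [20].

**(F1)** The zonal spherical function is $\varphi_\sigma(p^m)=P_G\Psi_m(\sigma)$. It satisfies $\int_K\varphi_\sigma(gkg')\,dk=\varphi_\sigma(g)\varphi_\sigma(g')$. Also $\mathrm{vol}(Kp^mK)=[m]/P_G$ and $|G(\mathbb F_p)|=p^{\dim G}/P_G$.

**(F2)** Let $LU$ be a parabolic subgroup with modulus $\delta$. If $f(ulk)=f(1)\,\delta^{1/2}(l)\,\varphi^L_\sigma(l)$, then $\int_Kf(kg)\,dk=f(1)\varphi^G_\sigma(g)$.

**(F3)** The integral of $|\det a|^\eta\varphi_\sigma(a)$ over the integral matrices in $\mathrm{GL}_N(F)$ is $\mathrm{PE}[t^{2\eta-N+1}\sum_i\sigma_i]$.

By (F1), $\sum_n[n]f(p^n)\Psi_n(\sigma)=\int f\varphi_\sigma\,dh$ for any bi-invariant function $f$.

### A.2 Proof of Lemma 2

Let $V=F^{2M}$. Put $\epsilon=1$ if $H$ is symplectic and $\epsilon=-1$ if $H$ is orthogonal. Let $Q(x)$ be the Gram matrix of $x\in V^N$. Let $\mathbb 1$ be the indicator function of integral $x$, and $\psi$ an additive character of conductor $\mathbb Z_p$.

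Write an element of the Siegel parabolic of $H$ as $h=u(b)a$, with $a\in\mathrm{GL}_N$. In the Weil representation [21], the matrix coefficient of $\mathbb 1$ is
$$J(g,h)=|\det a|^M\int_{V^N}\psi(\mathrm{tr}\,bQ(x))\,\mathbb 1(g^{-1}xa)\,\mathbb 1(x)\,dx .$$
The maximal compact subgroups preserve $\mathbb 1$ up to a phase. So $|J|$ is bi-invariant, and on diagonal elements it equals $\Theta(m,n)$.

For diagonal $g$, the domain of integration is a sum of two lattices, one in each isotropic half of $V^N$. The exponent is bilinear in them. Integrating over one lattice gives a non-negative function, so $J=|J|=\Theta$.

Apply (F2) to $H$, where $\delta=|\det a|^{N+\epsilon}$. With $\eta=M-\frac12(N+\epsilon)$, the left side of (2.10) becomes
$$\int da\,|\det a|^\eta\varphi_\sigma(a)\int db\int dx\ \psi(\mathrm{tr}\,bQ(x))\,\mathbb 1(g^{-1}xa)\,\mathbb 1(x).$$
For $M>N+\epsilon$, a theorem of Weil [21] identifies the two inner integrals with the integral over
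$$Y=\{x:\ Q(x)=0,\ \mathrm{rk}\,x=N\}$$
against the measure $dx/dQ$.

Let $x_0$ be the standard isotropic frame. Each point of $Y$ has the form $kx_0a'$, with $k\in K$ and $a'\in\mathrm{GL}_N(F)$. The measure is $v\,|\det a'|^{2\eta}dk\,da'$. Counting isotropic frames modulo $p$ gives $v=\mathrm{vol}(Kx_0)=P_{G'}/P_G$.

Substitute $a\to a'^{-1}a$. By (F1), the factor $\varphi_\sigma(a'^{-1}a)$ may be replaced by $\varphi_{1/\sigma}(a')\varphi_\sigma(a)$. The $a'$ integral is then (F3), with $2\eta-N+1=d$. We obtain
$$v\,\mathrm{PE}\Big[t^d\sum_i\sigma_i^{-1}\Big]\int_Kf(kg)\,dk,\qquad f(g)=\int|\det a|^\eta\varphi_\sigma(a)\,\mathbb 1(g^{-1}x_0a)\,da .$$

The span of $x_0$ is stabilised by a parabolic with Levi factor $\mathrm{GL}_N\times G'$ and modulus $|\det l|^{2\eta}$. By (F1) and (F3),
$$f\big(u\,(l,g')\,k\big)=|\det l|^\eta\,\varphi_\sigma(l)\,\mathrm{PE}\Big[t^d\sum_i\sigma_i\Big].$$
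The constant function on $G'$ is $\varphi_{\sigma_{G'}}$. So (F2) gives (2.10).

In the unitary case there is no $b$, and $Y$ is the set of $M\times N$ matrices of rank $N$. The prefactor of $J$ is $|\det a|^{M/2}|\det g|^{-N/2}$. The same argument applies with $\eta=M/2$. ∎

### A.3 Proof of Lemma 3

Let $X$ be the variety of isotropic 6-planes in $F^{12}$ of the standard family, with its $\mathrm{SO}(12,\mathbb Z_p)$-invariant probability measure. Let $e_\Pi$ generate $\wedge^6\Pi$, and put $p^{-s}=x_1t^5$. By (F2), the spherical function at $\sigma_{[6,6]}$ is
$$\varphi(g)=\int_X\big(\|g^{-1}e_\Pi\|/\|e_\Pi\|\big)^{-s}\,d\Pi .$$

Split $F^{12}=V_8\oplus V_4$ and $V_8=E\oplus V_4'\oplus E^*$, where $E$ is an isotropic 2-plane. Let $\Pi_0\in X$ be the sum of $E$ and the graph of the standard anti-isometry $V_4'\to V_4$. Let $e_0$ be a generator for $\Pi_0$ of norm one.

The SO(8) orbit of $\Pi_0$ consists of the planes transverse to $V_4$, so it has full measure. The stabiliser is $\mathrm{GL}(E)\,U$, where $U$ is the unipotent radical of the parabolic fixing $E$. The points of the orbit are $kh'\Pi_0$, with $k\in\mathrm{SO}(8,\mathbb Z_p)$ and $h'\in\mathrm{SO}(V_4')$.

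The Jacobian of $h'$ at $\Pi_0$ is $\|h'e_0\|^{-5}$ for the measure $d\Pi$, and it is one for $dk\,dh'$. Hence
$$d\Pi=v\,\|h'e_0\|^{-5}dk\,dh',\qquad v=\frac{P_{\mathrm U(2)}P_{\mathrm{SO}(12)}}{P_{\mathrm{SO}(8)}P_{\mathrm U(6)}} .$$
The constant $v$ is the fraction of $X(\mathbb F_p)$ that lies in the orbit.

We have $\|p^ne_0\|=p^{|n_1|+|n_2|}$. With $\sigma=(x_2x_3,x_2/x_3)$, equation (2.5) therefore gives
$$\int_{\mathrm{SO}(4,F)}\|he_0\|^{-s}\varphi_\sigma(h)\,dh=Z(p^{-s}),$$
where $Z$ is evaluated at $(x,y)=(x_2,x_3)$.

The diagonal element $(h,h)$ fixes $e_0$. So for $g\in\mathrm{SO}(8)$,
$$\int\varphi(g,h)\varphi_\sigma(h)\,dh=v\int dk\,dh'\,dh\ \|h'e_0\|^{s-5}\,\|g^{-1}kh'h\,e_0\|^{-s}\,\varphi_\sigma(h).$$
Substitute $h\to h'^{-1}h$, and use (F1) with $\varphi_\sigma(h'^{-1})=\varphi_\sigma(h')$. The result is
$$v\,Z(t^5/x_1)\int_Kf(kg)\,dk,\qquad f(g)=\int\|g^{-1}he_0\|^{-s}\varphi_\sigma(h)\,dh.$$

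On the parabolic fixing $E$, whose modulus is $|\det l|^5$, we have
$$f\big(u\,(l,h_1)\,k\big)=|\det l|^s\,\varphi_\sigma(h_1)\,Z(x_1t^5).$$
By (F2), the $K$-average of $f$ is $Z(x_1t^5)$ times the spherical function at $\sigma_{[2^2,1^4]}$. Thus
$$\sum_n[n]\,\Psi^{\mathrm{SO}(12)}_{(m,n)}(\sigma_{[6,6]})\,\Psi_n^{\mathrm{SO}(4)}(\sigma)=\frac{P_{\mathrm U(2)}}{P_{\mathrm U(6)}}\,Z(x_1t^5)\,Z(t^5/x_1)\,\Psi^{\mathrm{SO}(8)}_m(\sigma_{[2^2,1^4]}).$$
The prefactor is $\mathrm{PE}[t^3\prod_i\chi_1(x_i)-\chi_2(x_1)(t^6+t^{10})-t^8-t^{12}]$. Multiplying both sides by $\mathrm{PE}[k_{[6,6]}]\,\kappa(x_2)\kappa(x_3)$ gives (2.11). ∎

## B Unrefined Hilbert series at low order

The expansions below were obtained by hand from our formulae. Each agrees with the sum of the integer and half-integer sectors tabulated in appendix A of [1]. They are not used in the proofs.

| Quiver | Formula | Expansion |
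|---|---|---|
| $\mathrm{MQ}_1^{2,2,0}$ | (3.8) | $1+21t^2+247t^4+2042t^6+\dots$ |
| $\mathrm{MQ}_1^{2,1,1}$ | (3.9) | $1+17t^2+16t^3+151t^4+248t^5+\dots$ |
| $\mathrm{MQ}_1^{2,2,1}$ | (3.13) | $1+24t^2+32t^3+328t^4+768t^5+\dots$ |
| $\mathrm{MQ}_2^{2,2,1}$ | (3.14) | $1+23t^2+32t^3+311t^4+\dots$ |

## References

[1] M. Akhond, F. Carta, S. Dwivedi, H. Hayashi, S.-S. Kim, F. Yagi, *Exploring the orthosymplectic zoo*, arXiv:2203.01951.

[2] N. Seiberg, hep-th/9608111.

[3] S. Cremonesi, G. Ferlito, A. Hanany, N. Mekareeya, arXiv:1505.06302.

[4] G. Ferlito, A. Hanany, N. Mekareeya, G. Zafrir, arXiv:1712.06604; S. Cabrera, A. Hanany, F. Yagi, arXiv:1810.01379.

[5] S. Cremonesi, A. Hanany, A. Zaffaroni, arXiv:1309.2657.

[6] A. Bourget, J. F. Grimminger, A. Hanany, M. Sperling, Z. Zhong, arXiv:2004.04082.

[7] M. Akhond, F. Carta, S. Dwivedi, H. Hayashi, S.-S. Kim, F. Yagi, arXiv:2008.01027.

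[8] G. Zafrir, arXiv:1512.08114.

[9] D. Gaiotto, E. Witten, arXiv:0807.3720.

[10] B. Assel, S. Cremonesi, arXiv:1802.04285.

[11] M. Akhond, S. Bennett, A. Hanany, *Spin(N) magnetic quivers*, arXiv:2608.11482.

[12] Z. Zhong, arXiv:2612.00127.

[13] S. Cremonesi, A. Hanany, N. Mekareeya, A. Zaffaroni, arXiv:1403.0585 and arXiv:1410.1548.

[14] A. Gadde, L. Rastelli, S. Razamat, W. Yan, arXiv:1110.3740; S. Cremonesi, A. Hanany, N. Mekareeya, A. Zaffaroni, arXiv:1403.2384.

[15] A. Hanany, R. Kalveks, arXiv:1601.04020.

[16] S. Rallis, *Langlands' functoriality and the Weil representation*, Amer. J. Math. 104 (1982) 469.

[17] S. Gelbart, I. Piatetski-Shapiro, S. Rallis, *Explicit constructions of automorphic L-functions*, Lecture Notes in Math. 1254 (1987).

[18] D. Ben-Zvi, Y. Sakellaridis, A. Venkatesh, arXiv:2409.04677; A. Braverman, G. Dhillon, M. Finkelberg, S. Raskin, R. Travkin, arXiv:2201.09475.

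[19] O. Chacaltana, J. Distler, arXiv:1106.5410.

[20] I. G. Macdonald, *Spherical functions on a group of p-adic type* (1971), and *Symmetric functions and Hall polynomials*, ch. V; W. Casselman, Compositio Math. 40 (1980) 387.

[21] A. Weil, *Sur certains groupes d'opérateurs unitaires*, Acta Math. 111 (1964) 143, and *Sur la formule de Siegel dans la théorie des groupes classiques*, Acta Math. 113 (1965) 1.
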